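\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\renewcommand{\AA}{{\mathbb A}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\Prob}[1]{{\mathbb P}\left[#1\right]}

\begin{document}

\title[One gap per unit interval]{Large sets with one gap per unit interval\\ and no copies of a given sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kolountzakis and Papageorgiou proved that, for any separated sequence of subexponential growth and any $p<1$, some set with measure at least $p$ in every unit interval contains no affine copy of the sequence. We prove this in less than a page. Delete from the line an interval of fixed length around one random point of each $[m,m+1]$. A single union bound shows that what remains almost surely works. The argument also applies to non-linear copies and in higher dimension.
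\end{abstract}

\maketitle
\tableofcontents
\setlength{\parskip}{0.5em}

\section{Introduction}

Many theorems of Ramsey type say that a large subset of $\RR^d$ or $\ZZ^d$ must contain a copy of a prescribed finite pattern. On the line, for instance, the Lebesgue density theorem puts an affine copy $x+t\AA$, $t\ne0$, of any finite set $\AA$ inside any set of positive measure. The \emph{Erd\H os similarity problem} \cite{Erd74} is to show that no infinite $\AA$ has this property. See \cite{JLM} for a survey, and \cite{IY} for an account of OpenAI's recent proof for geometric sequences.

This note is about the version of the problem ``in the large'', where $\AA$ is unbounded and the avoiding set must fill most of every unit interval. Bradford, Kohut and Mooroogen \cite{BKM} found such sets when $\AA$ is an arithmetic progression. Kolountzakis and Papageorgiou \cite{KP} then treated the following class.

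\begin{definition}
A real sequence $\AA=\{a_n:\ n\in\NN\}$ belongs to the \emph{class (A)} if
\[
a_0=0,\qquad a_{n+1}-a_n\ge1\ \text{ for all }n,\qquad \log a_n=o(n).
\]
\end{definition}

Our purpose is to give a simple proof of their main result \cite[Theorem 1.1]{KP}. Closed sets and negative scalings cost nothing extra, so we include them in the statement.

\begin{theorem}\label{th:main}
Let $\AA$ be in the class (A) and let $0\le p<1$. There is a closed set $E\subseteq\RR$ such that $|E\cap I|\ge p$ for every interval $I$ of length $1$, and $x+t\AA\not\subseteq E$ for all $x\in\RR$ and $t\neq0$.
\end{theorem}

We know of three earlier proofs, and each assembles $E$ from infinitely many finite constructions. The two in \cite{KP} keep the cells of finer and finer grids at random and control the measure by Chernoff's inequality. The first then counts crossings of cell boundaries and deletes an exceptional set of translates. The second counts the regions of a hyperplane arrangement. The third proof, the shortest so far, is due to Yip \cite{Yip} and applies to every unbounded $\AA$. It places periodic sets, with tuned frequencies and random phases, in windows along a sparse subsequence. It then estimates an exceptional set of base points by Fubini's theorem, deletes it, and glues the resulting sets together. Gao, Mooroogen and Yip \cite{GMY} had earlier given a deterministic argument for the smaller class where $a_{n+1}/a_n\to1$, and Burgin et al.\ \cite{BGKMW} showed that one can have $|E\cap[m,m+1]|\to1$.

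Here $E$ is written down in one step: we delete an interval of fixed length around one random point of each $[m,m+1]$. The measure condition then holds for every outcome. The same set serves for all translations and all scalings, so there is nothing to glue and no exceptional set to remove. The only probabilistic tools are independence and the union bound.

The idea of playing a subexponential number of essentially different copies against an exponentially small probability comes from \cite{Kol97,KP}. Choosing one random point per cell is the jittered sampling of discrepancy theory \cite{BC}. Passing to a finite net at the price of a thickening is also standard, and is used for the original Erd\H os problem in \cite{MY}. Our contribution is the observation that, with this random set, these ingredients are the whole proof.

The same set also avoids the non-linear copies of \cite[Theorem 1.2]{KP}.

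\begin{theorem}\label{th:nonlinear}
Let $\AA$ be in the class (A) and let $0\le p<1$. Suppose that $\phi:\NN\times(0,\infty)\to(0,\infty)$ is non-decreasing in its second variable and that, for some $C_1,C_2>0$ and all $n,t$,
\[
\phi(n+1,t)a_{n+1}-\phi(n,t)a_n\ge C_1t,\qquad \phi(n,t)\le C_2t .
\]
Then some closed set with measure at least $p$ in every unit interval contains none of the sets $\{x+\phi(n,t)a_n:\ n\in\NN\}$, $x\in\RR$, $t>0$.
\end{theorem}

In higher dimension we obtain the following form of \cite[Corollary 1.4]{KP}, in which all pairs of terms are assumed separated.

\begin{theorem}\label{th:dim}
Let $0\le p<1$ and let $a_n\in\RR^d$ satisfy $|a_n-a_{n'}|\ge1$ for $n\ne n'$ and $\log(1+|a_n|)=o(n)$. Then some closed set with measure at least $p$ in every cube $z+[0,1]^d$ contains none of the sets $\{x+Ta_n:\ n\in\NN\}$, where $x\in\RR^d$ and $T$ is a non-singular matrix.
\end{theorem}

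We define the random set in \S\ref{s:tools} and prove Theorem \ref{th:main} at the start of \S\ref{s:affine}. No outside result is used. Everything after that is a complement. Theorem \ref{th:nonlinear} is proved at the end of \S\ref{s:affine} and Theorem \ref{th:dim} in \S\ref{s:dim}. In \S\ref{s:fast} we show that our set fails for some exponential sequences, and we give a shortened form of Yip's argument, which handles them.

\section{Basic tools: one random gap in every unit interval}\label{s:tools}

Put $\delta=(1-p)/6$. Let $\xi_m$, $m\in\ZZ$, be independent random points, with $\xi_m$ uniform in $[m,m+1]$, and define the closed set
\begin{equation}\label{E}
E=\RR\setminus\bigcup_{m\in\ZZ}(\xi_m-\delta,\ \xi_m+\delta).
\end{equation}
An interval $I$ of length $1$ meets at most three of the deleted intervals. So, for every outcome,
\begin{equation}\label{large}
|E\cap I|\ge1-6\delta=p.
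\end{equation}
Also, by independence and $1-u\le e^{-u}$, every measurable $U\subseteq\RR$ satisfies
\begin{equation}\label{miss}
\Prob{U\text{ contains no }\xi_m}=\prod_{m\in\ZZ}\bigl(1-|U\cap[m,m+1]|\bigr)\le e^{-|U|}.
\end{equation}

\section{No affine copies for subexponential sequences}\label{s:affine}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $E$ be the set \eqref{E}. By \eqref{large} it is enough to show that, almost surely, $E$ contains no affine copy of $\AA$. Fix $0<r\le\delta$ and let
\[
K_r=\{(x,t):\ |x|\le 1/r,\ \ r\le|t|\le1/r\}.
\]
Countably many of these sets cover $\RR\times(\RR\setminus\{0\})$, so we need only consider $(x,t)\in K_r$.

Given $N\ge1$, cut $K_r$ into at most $C_ra_N$ rectangles, with sides at most $r/4$ in $x$ and at most $r/(4a_N)$ in $t$. Here $C_r$ depends only on $r$. In each rectangle $R$ fix a point $(x',t')$, and let $U_R$ be the union of the $N$ open intervals of length $r$ centred at
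\[
x'+t'a_1,\ \dots,\ x'+t'a_N .
\]
The centres are at least $|t'|\ge r$ apart, so $|U_R|=rN$.

If $(x,t)\in R$ and $n\le N$, then $x+ta_n$ is within $r/2$ of $x'+t'a_n$. Hence every point of $U_R$ is at distance less than $r\le\delta$ from $x+t\AA$. So if $x+t\AA\subseteq E$, then $U_R$ contains no $\xi_m$. Summing \eqref{miss} over the rectangles, we get
\begin{equation}\label{union}
\Prob{x+t\AA\subseteq E\text{ for some }(x,t)\in K_r}\le C_r\,a_N\,e^{-rN}.
\end{equation}
The event on the left does not depend on $N$, and the right side tends to $0$ because $\log a_N=o(N)$. So this event is null.
\end{proof}

\begin{remark}
Only $\liminf_n (\log a_n)/n=0$ was needed. Also, the distribution of $E$ does not depend on $\AA$, so one outcome serves for any given countable family of sequences in the class (A).
\end{remark}

\begin{remark}\label{rem:family}
The proof of \eqref{union} applies word for word to any family of sequences $(y_n)$ with the following two properties, for some $0<r\le\delta$.
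\begin{enumerate}
\item[C.1] In each sequence, any two terms are at least $r$ apart.
\item[C.2] For each $N$ the family splits into $e^{o(N)}$ pieces, such that $|y_n-y_n'|\le r/2$ for $1\le n\le N$ whenever $(y_n)$ and $(y'_n)$ lie in the same piece.
\end{enumerate}
The pieces play the role of the rectangles, and the bound becomes $e^{o(N)-rN}$. So almost surely $E$ contains no sequence of the family.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:nonlinear}]
It suffices to verify C.1 and C.2 for the sequences $y_n=x+\phi(n,t)a_n$ with $|x|\le L$ and $1/L\le t\le L$, for each integer $L\ge1$. With $r=\min\{\delta,C_1/L\}$, property C.1 follows from the first hypothesis on $\phi$. For C.2, group the pairs $(x,t)$ by the values of $\lfloor 4x/r\rfloor$ and of the vector
\[
v(t)=\bigl(\lfloor 4\phi(n,t)a_n/r\rfloor\bigr)_{n=1}^N .
\]
Within a group each $y_n$, $1\le n\le N$, varies by at most $r/2$. The coordinates of $v(t)$ are integers in $[0,4C_2La_N/r]$ and are non-decreasing in $t$, so their sum determines $v(t)$. There are therefore $O(Na_N)=e^{o(N)}$ groups.
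\end{proof}

\section{The same proof in higher dimension}\label{s:dim}

\begin{proof}[Proof of Theorem \ref{th:dim}]
Let $\delta=(1-p)/6$ and take independent points $\xi_m$, uniform in $m+[0,1]^d$, $m\in\ZZ^d$. Obtain $E$ by deleting the open cubes $\xi_m+(-\delta,\delta)^d$. A cube $z+[0,1]^d$ meets at most $3^d$ of them, so it loses measure at most $(6\delta)^d\le1-p$. The bound \eqref{miss} holds as before.

Fix an integer $L\ge1$, consider the pairs $(x,T)$ with $|x|,\|T\|,\|T^{-1}\|\le L$, and put $r=\min\{\delta,1/(L\sqrt d)\}$. For such a pair the points $x+Ta_n$ are at least $r$ apart in the maximum norm. Let $M_N=1+\max_{n\le N}|a_n|=e^{o(N)}$. Split the pairs into $O(M_N^{d^2})$ pieces, in each of which the coordinates of $x$ vary by at most $r/4$ and the entries of $T$ by at most $r/(4dM_N)$.

Fix $(x',T')$ in a piece, and let $U$ be the union of the disjoint cubes $x'+T'a_n+(-r/2,r/2)^d$, $1\le n\le N$. As in \S\ref{s:affine}, if some pair in this piece gives a copy inside $E$, then $U$ contains no $\xi_m$. The total probability is thus $O(M_N^{d^2}e^{-r^dN})$, which tends to $0$. Now take the union over $L$.
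\end{proof}

\section{Sequences that increase faster}\label{s:fast}

The set \eqref{E} does need a growth condition. Let $p\ge1/2$, $a_0=0$ and $a_n=8^n$ for $n\ge1$, and fix $x\in E$. Every unit interval meets at most three gaps, so it contains a closed interval of length $1/8$ lying in $E$. We can therefore choose closed intervals $[1,2]\supseteq J_1\supseteq J_2\supseteq\cdots$ with $|J_n|=8^{-n-1}$ and $x+a_nJ_n\subseteq E$. Their common point $t$ satisfies $x+t\AA\subseteq E$.

Such sequences are covered by Yip's theorem, which answers \cite[Question 1]{KP}. Its proof can also be shortened, by letting one infinite random choice and one null set replace the finite lemma, its estimates and the gluing. The mechanism below (windows, tuned frequencies, random phases, deletion of bad base points) is that of \cite{Yip}. We do not reprove the further properties of $E$ obtained there.

\begin{theorem}[Yip]
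If $\AA\subseteq\RR$ is unbounded and $0\le p<1$, then some measurable set $E$ with measure at least $p$ in every unit interval contains no $x+t\AA$, $x\in\RR$, $t\ne0$.
\end{theorem}

\begin{proof}
We may assume that $0\in\AA$ and that $\AA$ is unbounded above. Choose $1\le b_1<b_2<\cdots$ in $\AA$ so that the windows $W_n=\{y:\ b_n/n\le|y|\le nb_n\}$ are at distance more than $1$ from each other. Let $\epsilon=(1-p)/2$ and fix an integer $k>1/\epsilon$. Divide the indices into blocks of $k$ consecutive integers, and let $q_n$ be the largest $b_i$ with $i$ in the block of $n$. With $\theta_n$ independent and uniform in $\RR/\ZZ$, put
\[
G=\bigcup_{n\ge1}\bigl\{y\in W_n:\ q_ny/b_n+\theta_n\in[0,\epsilon]\bmod 1\bigr\}.
\]
The periods $b_n/q_n$ are at most $1$, so $G$ has measure at most $2\epsilon$ in every unit interval.

Call a block \emph{good for $x$} if its $k$ points $q_nx/b_n+\theta_n$ meet every closed arc of length $\epsilon$ in $\RR/\ZZ$. For fixed $x$ these points are independent and uniform. So the blocks are good independently, with a common probability which is positive since $k\epsilon>1$, and almost surely infinitely many are good. By Fubini's theorem we can fix the $\theta_n$ so that every $x$ outside a null set $Z$ has infinitely many good blocks. Let $E=\RR\setminus(G\cup Z)$.

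Suppose that $x+t\AA\subseteq E$ with $t\neq0$. Then $x\notin Z$, because $0\in\AA$. For all large $n$ we have $x+tb_n\in W_n$, and
\[
q_n(x+tb_n)/b_n+\theta_n=q_nt+(q_nx/b_n+\theta_n).
\]
The term $q_nt$ is constant on each block. So every sufficiently late good block contains an $n$ with $x+tb_n\in G$, a contradiction.
\end{proof}

\begin{thebibliography}{BGKMW}

\bibitem[BC]{BC}
J.~Beck and W.~W.~L. Chen, \emph{Irregularities of distribution}, Cambridge University Press, 1987.

\bibitem[BKM]{BKM}
L.~Bradford, H.~Kohut and Y.~Mooroogen, \emph{Large subsets of Euclidean space avoiding infinite arithmetic progressions}, arXiv:2205.04786.

\bibitem[BGKMW]{BGKMW}
A.~Burgin, S.~Goldberg, T.~Keleti, C.~MacMahon and X.~Wang, \emph{Large sets avoiding infinite arithmetic / geometric progressions}, arXiv:2210.09284.

\bibitem[Erd74]{Erd74}
P.~Erd\H os, \emph{Problems}, Math. Balkanica \textbf{4} (1974), 203--204.

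\bibitem[GMY]{GMY}
X.~Gao, Y.~Mooroogen and C.~H. Yip, \emph{On an Erd\H os similarity problem in the large}, arXiv:2311.06727.

\bibitem[IY]{IY}
A.~Iosevich and A.~Yavicoli, \emph{The geometric case of the Erd\H os Similarity Conjecture. A human exposition of the OpenAI proof}, arXiv:2611.02454.

\bibitem[JLM]{JLM}
Y.~Jung, C.-K. Lai and Y.~Mooroogen, \emph{Fifty years of the Erd\H os similarity conjecture}, arXiv:2412.11062.

\bibitem[Kol97]{Kol97}
M.~N. Kolountzakis, \emph{Infinite patterns that can be avoided by measure}, Bull. London Math. Soc. \textbf{29} (1997), 415--424.

\bibitem[KP]{KP}
M.~N. Kolountzakis and E.~Papageorgiou, \emph{Large sets containing no copies of a given infinite sequence}, Anal. PDE \textbf{18} (2025), 93--108. Statement numbers refer to arXiv:2208.02637.

\bibitem[MY]{MY}
Y.~Mooroogen and A.~Yavicoli, \emph{Toral configuration entropy and the Erd\H os similarity conjecture}, arXiv:2612.43845.

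\bibitem[Yip]{Yip}
C.~H. Yip, \emph{A resolution of the Erd\H os similarity problem in the large}, arXiv:2611.14056.

\end{thebibliography}

\end{document}
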